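\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{Radiative transfer with long-range interactions and total internal reflection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal boundary regularity for the radiative transfer equation in the peaked Henyey--Greenstein regime, in any smooth domain bounded by a mirror or by a Fresnel interface. At grazing angles the exponent is $2\pi/\arccot(\kappa/\sigma)-1$ in the angle and half of this in space, where $\kappa$ is the least principal curvature and $\sigma$ is the scattering strength. This exponent takes every value in $(1,\infty)$.
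\end{abstract}

\section{Introduction}
Light in a turbid body with a reflecting surface is described by the radiative transfer equation (RTE)
\begin{equation}\label{rte}
\left\{\begin{array}{cll}
\partial_tu+\theta\cdot\nabla_xu=\mathcal I(u)+F&\text{in}&(0,T)\times\Omega\times\Sp,\\
u=u_0&\text{on}&\{t=0\}\times\Omega\times\Sp,\\
u=\cR(\mu)\,u^*+(1-\cR(\mu))\,g&\text{on}&(0,T)\times\partial\Omega\times\{\mu>0\}.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded smooth domain with inner normal $n$. We write $\mu=\theta\cdot n$ and $u^*(t,x,\theta)=u(t,x,\theta-2\mu n)$. The scattering operator is
\begin{equation}
\mathcal I(u)=\mathrm{p.v.}\int_{\Sp}\big(u(\theta')-u(\theta)\big)\frac{b(x,\theta\cdot\theta')}{(1-\theta\cdot\theta')^{d/2}}\dd\theta',
\qquad \sigma(x):=\frac{(2\pi)^{d/2}}{\Gamma(d/2)}\,b(x,1)>0,
\end{equation}
with $0\le b\in C^\infty(\overline\Omega\times[-1,1])$. This is the operator of \cite{AC,AS} with $s=1/2$. It arises as the peaked limit of the Henyey--Greenstein kernel of tissue optics, and $\sigma$ is then the reduced scattering coefficient.

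The reflectance $\cR:(0,1]\to[0,1]$ is measurable, and grazing rays are totally reflected:
\begin{equation}\label{tir}
\cR(\mu)=1\quad\text{for }\mu<\mu_c,\qquad\text{for some }\mu_c>0.
\end{equation}
For a mirror $\cR\equiv1$, and we take $\mu_c>1$. For a body of relative refractive index $\mathfrak n>1$, such as tissue in air, $\mu_c=\sqrt{1-\mathfrak n^{-2}}$ and $\cR$ is Fresnel's coefficient
\begin{equation}\label{fresnel}
\cR(\mu)=\frac12\Big(\frac{\mathfrak n\mu-\mu'}{\mathfrak n\mu+\mu'}\Big)^2+\frac12\Big(\frac{\mu-\mathfrak n\mu'}{\mu+\mathfrak n\mu'}\Big)^2,\qquad\mu'=\mathfrak n\sqrt{(\mu^2-\mu_c^2)_+}\,.
\end{equation}

In the whole space the equation is hypoelliptic \cite{AS,GPR}. Alonso and Cuba \cite{AC} treated the half-space with prescribed inflow. They obtained interior smoothness and a small fractional gain up to the boundary, and left open the optimal regularity there. The analogous question for the non-cutoff Boltzmann equation is raised in \cite{IS,Sil2}; the results of \cite{Deng,OS} in domains concern existence and boundedness.

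Much more is known when the scattering operator is a Laplacian. H\"older estimates are proved in \cite{HJV,DGY,Sil,Zhu}. Ros-Oton and Weidner \cite{RW}, in the work closest to ours, showed that under specular reflection the optimal class is $C^{4,1}$ in the kinetic scale, with no dependence on the curvature. Kim and Weidner \cite{KW1,KW2} found the optimal exponents for inflow and Maxwell conditions. We know of no earlier result of this kind for a nonlocal operator and a reflecting wall, and none showing that solutions are classical up to a curved wall.

We settle this question for \eqref{rte}. Let $\kappa_1(x)$ be the least principal curvature of $\partial\Omega$ at $x$, positive for a ball. With $\arccot$ taking values in $(0,\pi)$, set
\begin{equation}
\alpha(x)=\frac{2\pi}{\arccot\big(\kappa_1(x)/\sigma(x)\big)}-1\in(1,\infty).
\end{equation}
Near $\partial\Omega$ we extend $n$, and hence $\mu$, to be constant along normals.

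\begin{thm}[Regularity]\label{main}
Assume \eqref{tir}. Let $u_0\in L^2$, and let $F$ and $g$ be smooth up to the boundary for $0\le t\le T$. Then \eqref{rte} has a unique weak solution, and it is smooth in $(0,T)\times\Omega\times\Sp$. If $x_0\in\partial\Omega$ and $0<\beta<\alpha(x_0)$, there is a neighbourhood $N$ of $x_0$ in $\overline\Omega$ such that
\[
u\in C^{\beta/2}_{t,x,\theta}\cap L^\infty_{t,x}C^\beta_\theta\qquad\text{locally in }\{0<t<T,\ x\in N,\ |\mu|<\mu_c\}.
\]
For smooth $\psi$, the average $\int_{\Sp}u\psi\dd\theta$ belongs to $C^{(\beta+1)/2}_{loc}((0,T)\times N)$.
\end{thm}

\begin{thm}[Optimality]\label{sharp}
Assume \eqref{tir}. Let $x_0\in\partial\Omega$ and let $\theta_0$ be a principal direction for $\kappa_1(x_0)$. There are a solution with $g=0$ and smooth $F$, and a time $t_0>0$, such that
\[
u(t_0)\notin L^\infty_xC^\beta_\theta\qquad\text{and}\qquad u(t_0)\notin L^\infty_\theta C^{\beta/2}_x
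\]
in every neighbourhood of $(x_0,\theta_0)$ and for every $\beta>\alpha(x_0)$. If $\alpha(x_0)$ is not an odd integer, one can take $F=0$.
\end{thm}

\begin{cor}\label{cor}
Take data as in Theorem \ref{main} and consider positive times.
\begin{enumerate}
\item[(a)] For a mirror and an integer $k\ge1$, all solutions are $C^k$ up to the boundary if
\[
\min_{\partial\Omega}\frac{\kappa_1}{\sigma}>\cot\frac{2\pi}{2k+1},
\]
and some are not if the opposite strict inequality holds. In particular, solutions are classical when $\kappa_1>-\sigma/\sqrt3$, hence in every convex domain. In no domain are all solutions $C^\infty$ up to the boundary.
\item[(b)] For Fresnel's law \eqref{fresnel}, in every smooth domain, solutions are $C^\gamma$ up to the boundary in all variables and all directions, for every $\gamma<1/2$.
\end{enumerate}
\end{cor}

The number $1/2$ in (b) is the H\"older exponent of $\cR$ itself. We do not treat the endpoint $\beta=\alpha(x_0)$, the orders $s\ne1/2$, or the condition $\cR\equiv0$ of \cite{AC}.

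The curvature matters because, seen from the wall, it is a first order drift in $\mu$, of the same order as $\mathcal I$. Drift-dependent exponents are known for the half-Laplacian \cite{FR} and, with an absorbing wall, for integrated Cauchy processes \cite{PS}. We read the exponent from the poles of a Mellin transform, in the tradition of \cite{Kon}; Mellin transforms are also the tool of \cite{PS}. The new step, in Section 2, is to turn the reflecting problem into a first order difference equation by a double Mellin transform. This works to all orders at once. Section 3 carries the result over to \eqref{rte}, and Section 4 contains the well-posedness theory and the proof of optimality.

\subsection{Weak solutions and notation.}
We write $L^2H^j$ for $L^2_{t,x}H^j_\theta$ and $\|\cdot\|_j$ for its norm. Let $r\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary, and put $\mu=\theta\cdot\nabla r$. On $\R\times\Omega\times\Sp$ define
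\[
\cW=\big\{w\in L^2H^{1/2}:\ (\partial_t+\theta\cdot\nabla_x)w\in L^2H^{-1/2}\big\}.
\]
The following variant of the estimates in \cite{Bou,AC,Sil} is proved in the Appendix.

\begin{prop}[Trace and averaging]\label{aver}
There is $\delta\in(0,1/2)$ such that every $w\in\cW$ has a trace, and
\[
\|\mu w\|_{L^2(\R\times\partial\Omega\times\Sp)}+\|w\mathbf 1_\Omega\|_{H^\delta(\R^{1+d}\times\Sp)}\le C\|w\|_{\cW}.
\]
\end{prop}

A weak solution of \eqref{rte} is a function $u\in L^2((0,T)\times\Omega;H^{1/2}_\theta)$ which satisfies the equation and the initial condition in $\mathcal D'([0,T)\times\Omega\times\Sp)$, and whose trace satisfies the boundary condition almost everywhere.

\subsection{The equation near the boundary.}
Let $\Psi^j$ denote the pseudodifferential operators of order $j$ on $\Sp$ that depend smoothly on $(t,x)$. We use their standard calculus \cite{Tay}. If $b=b(x)$, then $-\mathcal I/\sigma$ is the Dirichlet-to-Neumann map of the unit ball. A general $b$ adds a multiplication operator and an operator whose kernel is a smooth multiple of $|\theta-\theta'|^{2-d}$. Thus $-\mathcal I\in\Psi^1$, with principal symbol $\sigma$ times the length of the covector.

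Near a boundary point we use coordinates $(x',r)$, $0\le r<1$, where $x'$ parametrizes $\partial\Omega$, and we set $z=(t,x')$. We rotate $\theta$, smoothly in $x'$, so that $\mu=\theta_d$. Then
\begin{equation}\label{P}
P:=\partial_t+\theta\cdot\nabla_x-\mathcal I=\mu\partial_r+Y+B.
\end{equation}
Here $Y$ is a smooth combination of the $\partial_{z_i}$, and $B=-\mathcal I+V\in\Psi^1$, where $V$ is a vector field on the sphere with $V\mu=\nabla^2r(\theta,\theta)$. At $r=\mu=0$ we have $V\mu=-\kappa$, with $\kappa$ the normal curvature in the direction $\theta$. We extend the coefficients to $(z,r)\in\R^d\times\R_+$ with bounded derivatives, keeping $B$ uniformly strongly elliptic.

\subsection{Functional spaces.}
Put $\mathbb S_c=\{\theta:|\mu|<\mu_c\}$. The letter $\eta$ denotes functions in $C_c^\infty(\mathbb S_c)$. Let $\cZ$ consist of
\begin{itemize}
\item the fields $\partial_{z_i}$ and $r\partial_r$, and the rotation fields of $\Sp$ that preserve $\mu$;
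\item the smooth fields on $\Sp$ that are compactly supported in $\mathbb S_c$ and invariant under $\mu\mapsto-\mu$.
\end{itemize}
We write $Z^\gamma$ for a product of $|\gamma|$ such fields. Their flows preserve the form of the boundary condition. Every field $\eta\mu\nabla_\theta$ is a smooth combination of them. Since $[Z,\mu\partial_r]$ is a smooth multiple of $\mu\partial_r=P-Y-B$, the equation $Pu=F$ implies
\begin{equation}\label{comm}
PZ^\gamma u=\sum_{|\gamma'|\le|\gamma|}h_{\gamma'}Z^{\gamma'}F+\sum_{|\gamma'|<|\gamma|}(Y_{\gamma'}+B_{\gamma'})Z^{\gamma'}u,
\end{equation}
with $h_{\gamma'}$ smooth, $Y_{\gamma'}$ of the same type as $Y$, and $B_{\gamma'}\in\Psi^1$.

Fix a relatively open set $\mathcal O\subset(0,T)\times\overline\Omega$ inside the coordinate patch; the subscript ``loc'' refers to $\mathcal O$. Let $m\ge0$. We say that $u\in\cA^m$ if $Z^\gamma u\in L^2_{loc}H^0$ and $\eta Z^\gamma u\in L^2_{loc}H^m$ for all $\gamma$ and $\eta$. We say that $u\in\cB^m$ if
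\[
r^p\partial_r^kZ^\gamma u\in L^2_{loc}H^{-k}\qquad\text{and}\qquad r^p\eta\,\partial_r^kZ^\gamma u\in L^2_{loc}H^j
\]
for all $\gamma$ and $\eta$, all integers $k\ge0$ and all real $p,j$ with
\begin{equation}\label{range}
p\ge0,\qquad j\ge0,\qquad j+2k\le m+2p.
\end{equation}
So $r$ scales like $\mu^2$. The class $\cB^m$ is stable under $\cZ$ and, by pseudolocality, under $\Psi^0$.

Near the equator we use coordinates $(\mu,\omega)$ on the sphere, with $\omega$ a local coordinate on $\mathbb S^{d-2}$, and we put $y=(z,\omega)$. A hat denotes the Fourier transform in $\mu$, with dual variable $\xi$. Let $\cK^m$ be the Fr\'echet space of functions $f(y,r,\mu)$ on $\R^{2d-2}\times\R_+\times\R$ that vanish for $r\ge1$ and satisfy
\[
r^p\langle\xi\rangle^j\partial_r^kD\hat f\in L^2\qquad\text{under \eqref{range}},
\]
for every product $D$ of the fields $\partial_y$, $r\partial_r$, $\xi\partial_\xi$. For functions compactly supported in such a chart and in $\mathcal O\times\mathbb S_c$, the classes $\cB^m$ and $\cK^m$ coincide. Sobolev embedding in $(y,\log r,\log|\xi|)$ gives, for $f\in\cK^m$,
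\begin{equation}\label{point}
|\partial_r^kD\hat f|\le Cr^{-p-1/2}|\xi|^{-1/2}\langle\xi\rangle^{-j}\qquad\text{under \eqref{range}}.
\end{equation}

\subsection{The energy estimate.}
\begin{prop}\label{energy}
In the coordinates \eqref{P}, let $w\in L^2H^{1/2}$ and $Pw\in L^2H^{-1/2}$. Suppose that $\mu w|_{r=0}\in L^2$ and that the boundary condition holds with $g\in L^2$. Then
\begin{equation}\label{en}
\langle Pw,w\rangle\ge c\|w\|_{1/2}^2-C\|w\|_0^2-\tfrac12\|g\|_{L^2}^2.
\end{equation}
\end{prop}
\begin{proof}
Mollification in $z$ preserves the boundary condition, so by Friedrichs' lemma we may assume that $w$ is smooth in $z$. Integration by parts for $Y$ and G\aa rding's inequality for $B$ give the first two terms.

For $\mu\partial_r$, write $1=\eta^2+\zeta^2$ with $\eta,\zeta$ smooth and even in $\mu$, and $\zeta=0$ near $\mu=0$. As in \cite{DGY}, extend $\eta w$ to $r<0$ by $(\eta w)^*(-r)$. The extension $\tilde w$ has no jump, so $\mu\partial_r\tilde w\in L^2H^{-1/2}$ on the whole line. Mollifying in $r$ gives $\langle\mu\partial_r\tilde w,\tilde w\rangle=0$, and the two half-lines contribute equally. Finally,
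\[
2\langle\mu\partial_r\zeta w,\zeta w\rangle=-\int_{r=0}\mu\zeta^2w^2\ge-\|g\|_{L^2}^2,
\]
because $w^2\le(w^*)^2+g^2$ for $\mu>0$, by convexity.
\end{proof}

\section{The grazing problem in the half-plane}
Freezing \eqref{P} at $r=\mu=0$ leads to the operator
\[
L=\mu\partial_r-\kappa(y)\partial_\mu+\sigma(y)|D_\mu|,\qquad\varphi(y):=\arg(\kappa+i\sigma)=\arccot(\kappa/\sigma),
\]
in which $y$ is a parameter. The next theorem is the core of the paper.

\begin{thm}\label{model}
Let $q\ge0$ and $\nu_1=q/2+1/4$. Let $v\in\cK^{1/2}$ have compact support. Suppose that $Lv=f\in\cK^q$ and that $\mu v|_{r=0}$ is odd in $\mu$.
\begin{enumerate}
\item[(i)] We have $\langle\xi\rangle^mD\hat v\in L^2$ for every $D$, provided $m<q+1$ and $m<2\pi/\varphi+1/2$ on the support of $v$.
\item[(ii)] Fix $y_0$ and suppose that $\nu_*:=\pi/\varphi(y_0)<\nu_1$. Then
\[
\epsilon^{-2\nu_*}\hat v(y_0,\epsilon^2r,\xi/\epsilon)\longrightarrow\ell(f)\,W(r,\xi)\qquad\text{as }\epsilon\to0,
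\]
locally uniformly for $r,\xi>0$. Here $W\not\equiv0$ is a fixed smooth function that decays as $r\to\infty$. The linear functional $\ell$ is continuous on $\cK^q$ and depends only on $f(y_0,\cdot,\cdot)$.
\item[(iii)] In case (ii) there is $f_1(r,\mu)$, with $\hat f_1\in C_c^\infty([0,\infty)\times(0,\infty))$, such that $f_\epsilon=f_1(r/\epsilon^2,\mu/\epsilon)$ satisfies $\ell(f_\epsilon)=\epsilon^{2-2\nu_*}$. If $\nu_*$ is not an integer, $f_1$ can be taken to vanish near $r=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We fix $y$. All bounds will be uniform in $y$.

\smallskip\noindent\textit{Reduction to a quadrant.} The equation reads $i\partial_\xi\partial_r\hat v+(\sigma|\xi|-i\kappa\xi)\hat v=\hat f$. For $\pm\xi>0$ put
\[
\rho=|\kappa+i\sigma|\,\frac{\xi^2}2,\qquad U_\pm(r,\rho)=\hat v,\qquad G_\pm(r,\rho)=\frac{\hat f}{i|\kappa+i\sigma|\,\xi}.
\]
Then
\begin{equation}\label{quad}
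\partial_r\partial_\rho U_\pm=e^{\pm i\varphi}U_\pm+G_\pm,\qquad r,\rho>0.
\end{equation}
The two signs are coupled along both sides of the quadrant. The boundary condition says that $\partial_\rho U_+=\partial_\rho U_-$ at $r=0$, that is,
\begin{equation}\label{bc1}
\int_0^\infty(e^{i\varphi}U_++G_+)\dd r=\int_0^\infty(e^{-i\varphi}U_-+G_-)\dd r.
\end{equation}
For $r>0$ the function $\hat v$ is smooth across $\xi=0$, so $U_+(r,0)=U_-(r,0)=:M_0^\pm(r)$. For $j\ge1$ define
\[
M_j^\pm(r)=\frac{e^{\pm ij\varphi}}{\Gamma(j)}\int_0^\infty\rho^{j-1}U_\pm\dd\rho,\qquad N_j^\pm(r)=\frac{e^{\pm i(j-1)\varphi}}{\Gamma(j)}\int_0^\infty\rho^{j-1}G_\pm\dd\rho.
\]
By \eqref{quad}, $M_j^\pm+N_j^\pm=-\partial_rM_{j-1}^\pm$. Fixing an integer $l>\nu_1+1$, we get
\begin{equation}\label{bc2}
M_l^+-M_l^-=-\sum_{j=1}^l(-\partial_r)^{l-j}(N_j^+-N_j^-),\qquad r>0.
\end{equation}

\smallskip\noindent\textit{The difference equation.} By \eqref{point},
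\begin{equation}\label{UG}
\begin{aligned}
|U_\pm|&\le Cr^{-a}\rho^{-c}&&\text{for }a\ge\tfrac12,\ c\ge\tfrac14,\ c\le a,\\
|\partial_r^kG_\pm|&\le Cr^{-a}\rho^{-c}&&\text{for }a\ge\tfrac12,\ c\ge\tfrac34,\ c+k-a\le\nu_1.
\end{aligned}
\end{equation}
The same bounds hold after applying $r\partial_r$ and $\rho\partial_\rho$ any number of times. Hence the Mellin transform
\[
\widetilde U_\pm(a,c)=\iint r^{a-1}\rho^{c-1}U_\pm\dd r\dd\rho
\]
is holomorphic, and decays rapidly in the imaginary directions, when $(\re a,\re c)$ is interior to the first range in \eqref{UG}. The same holds for $\partial_r^kG_\pm$ and the second range.

For $-1/4<\re\nu<0$ and $\re a>1/2$ define
\[
\Theta_\pm(a)=\frac{e^{\pm i\varphi a}\,\widetilde U_\pm(a,a+\nu)}{\Gamma(a)\Gamma(a+\nu)},\qquad E_\pm(a)=\frac{e^{\pm i\varphi a}\,\widetilde G_\pm(a+1,a+\nu+1)}{\Gamma(a+1)\Gamma(a+\nu+1)}.
\]
The transform of \eqref{quad} is
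\begin{equation}\label{rec0}
ac\,\widetilde U_\pm(a,c)=e^{\pm i\varphi}\widetilde U_\pm(a+1,c+1)+\widetilde G_\pm(a+1,c+1).
\end{equation}
We also integrate \eqref{bc1} against $\rho^\nu$ and \eqref{bc2} against $r^{l-\nu-1}$. The three relations become
\begin{gather}
\Theta_\pm(a)-\Theta_\pm(a+1)=E_\pm(a),\label{rec}\\
\Theta_+(1)+E_+(0)=\Theta_-(1)+E_-(0),\label{A}\\
e^{i\varphi\nu}\Theta_+(l-\nu)-e^{-i\varphi\nu}\Theta_-(l-\nu)=J(\nu),\label{B}
\end{gather}
where
\[
J(\nu)=-\frac1{\Gamma(l-\nu)}\sum_{j=1}^l\int_0^\infty r^{l-\nu-1}(-\partial_r)^{l-j}(N_j^+-N_j^-)\dd r.
\]
The $j$-th term involves the transform of $\partial_r^{l-j}G_\pm$ at $(l-\nu,j)$. So, by \eqref{UG}, $J$ and $E_\pm(a)$, $\re a\ge0$, are holomorphic in the larger strip
\[
\Sigma=\{-1/4<\re\nu<\nu_1\}.
\]
Write $\tau=\im\nu$ and
\[
\Phi_\pm(\varsigma)=\tfrac\pi2\big(|\varsigma|+|\varsigma+\tau|\big)\mp\varphi\varsigma.
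\]
Since $0<\varphi<\pi$, this function is convex, has Lipschitz constant less than $2\pi$, and attains its minimum at $0$ or at $-\tau$. By Stirling's formula, locally uniformly in the real parts,
\begin{equation}\label{EJ}
|E_\pm(a)|\le C\langle\im a\rangle^{-2}e^{\Phi_\pm(\im a)},\qquad|J(\nu)|\le Ce^{\pi|\tau|/2},\qquad\nu\in\Sigma.
\end{equation}
For $\re\nu<0$, the function $\Theta_\pm$ obeys the same bound as $E_\pm$.

\smallskip\noindent\textit{Continuation to $\Sigma$.} Put $\Delta_\pm(a',a'')=\Theta_\pm(a')-\Theta_\pm(a'')$. If $a',a''$ lie in a strip $a_0<\re a<a_0+1$ with $a_0>1/2$, the residue theorem and \eqref{rec} give
\begin{equation}\label{Delta}
\Delta_\pm(a',a'')=\frac1{2i}\int_{\re a=a_0}E_\pm(a)\big[\cot\pi(a-a'')-\cot\pi(a-a')\big]\dd a.
\end{equation}
Indeed, away from its poles the bracket is $O(e^{-2\pi\operatorname{dist}(\im a,I)})$, where $I$ is the interval between $\im a'$ and $\im a''$. This beats the growth of $\Theta_\pm$.

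For arbitrary $a',a''$ with real parts above $1/2$, choose $a_0\in(1/2,3/2]$ at distance at least $1/4$ from $\re a'+\mathbb Z$ and from $\re a''+\mathbb Z$. Then move both points into the strip by \eqref{rec}. This expresses $\Delta_\pm$ in terms of $E_\pm$ alone. Hence $\Delta_\pm$ extends holomorphically in $(a',a'',\nu)$ to $\nu\in\Sigma$. By \eqref{EJ} and the convexity of $\Phi_\pm$,
\begin{equation}\label{Dbound}
|\Delta_\pm(a',a'')|\le C\big(e^{\Phi_\pm(\im a')}+e^{\Phi_\pm(\im a'')}\big).
\end{equation}
Substitute $\Theta_\pm(l-\nu)=\Theta_\pm(1)+\Delta_\pm(l-\nu,1)$ in \eqref{B} and use \eqref{A}. We find
\begin{equation}\label{key}
2i\sin(\varphi\nu)\,\Theta_+(1)=\Lambda(\nu),
\end{equation}
where
\[
\Lambda(\nu)=J(\nu)-e^{i\varphi\nu}\Delta_+(l-\nu,1)+e^{-i\varphi\nu}\big(\Delta_-(l-\nu,1)+E_+(0)-E_-(0)\big)
\]
is holomorphic in $\Sigma$. At $\nu=0$, relation \eqref{rec} and integration by parts in $J$ give
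\[
\Delta_\pm(l,1)=-\sum_{j=1}^{l-1}E_\pm(j),\qquad J(0)=-\sum_{j=0}^{l-1}\big(E_+(j)-E_-(j)\big).
\]
Thus $\Lambda(0)=0$. It follows that $\Theta_\pm(a)=\Theta_\pm(1)+\Delta_\pm(a,1)$ extends meromorphically to $\Sigma$. Its poles are at most simple and lie at the positive multiples of $\pi/\varphi$.

\smallskip\noindent\textit{Bounds on vertical lines.} We keep $\nu$ away from these poles. Note that
\[
e^{\Phi_\pm(0)}=|e^{\pm i\varphi\nu}|\,e^{\Phi_\pm(-\tau)}=e^{\pi|\tau|/2}.
\]
Hence $|\Lambda|\le Ce^{(\pi/2+\varphi)|\tau|}$. By \eqref{key} and \eqref{A}, $|\Theta_\pm(1)|\le Ce^{\Phi_\pm(0)}$.

For the sign with $|e^{\pm i\varphi\nu}|\le1$, \eqref{Dbound} now gives $|e^{\pm i\varphi\nu}\Theta_\pm(l-\nu)|\le Ce^{\pi|\tau|/2}$. By \eqref{B} the same holds for the other sign. So $|\Theta_\pm(l-\nu)|\le Ce^{\Phi_\pm(-\tau)}$.

One of the points $0,-\tau$ minimizes $\Phi_\pm$. Using \eqref{Dbound} with the corresponding $a''\in\{1,l-\nu\}$, we obtain $|\Theta_\pm(a)|\le Ce^{\Phi_\pm(\im a)}$. By Stirling's formula, $\widetilde U_\pm(a,a+\nu)$ grows at most polynomially in $(\im a,\tau)$. It decays rapidly when $\re\nu<0$. The three lines theorem in $\nu$, applied after removing the poles by a polynomial factor, gives rapid decay throughout $\Sigma$. Finally, \eqref{rec0} extends these conclusions to $\re a>1/4$.

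\smallskip\noindent\textit{Proof of (i) and (ii).} We shift contours in the inversion formula
\[
U_\pm=\frac1{(2\pi i)^2}\iint\widetilde U_\pm(a,a+\nu)\,(r\rho)^{-a}\rho^{-\nu}\dd a\dd\nu.
\]
Take $0<\nu<\min\{\nu_1,\pi/\max\varphi\}$ and $a=1/2-\epsilon$. Then $|\hat v|\le Cr^{-1/2+\epsilon}|\xi|^{-1-2\nu+2\epsilon}$, and the same holds after applying $r\partial_r$ and $\xi\partial_\xi$. Using this for $|\xi|\ge1$ proves (i) when $D$ contains no $\partial_y$. Derivatives in $y$ follow by interpolation with $v\in\cK^{1/2}$, at an arbitrarily small cost in $m$.

For (ii), shift to $\re\nu=\nu'$ slightly larger than $\nu_*$. The residue of $\Theta_+(a)$ at $\nu_*$ is $-\Lambda(\nu_*)/(2i\varphi)$, whatever $a$ is. Therefore $U_+=\Lambda(\nu_*)W+O((r\rho)^{-1}\rho^{-\nu'})$, where $W$ is a nonzero multiple of
\[
\frac{\rho^{-\nu_*}}{2\pi i}\int\Gamma(a)\Gamma(a+\nu_*)(e^{i\varphi}r\rho)^{-a}\dd a=2\Big(\frac{e^{i\varphi}r}\rho\Big)^{\nu_*/2}K_{\nu_*}\big(2e^{i\varphi/2}\sqrt{r\rho}\big).
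\]
Here $K_{\nu_*}$ is the modified Bessel function. This proves (ii) with $\ell(f)=\Lambda(\nu_*)$. To define $\ell$ on all of $\cK^q$, we compute $\Lambda(\nu_*)$ with one fixed $a_0\in(1/2,1)$ such that $a_0+\nu_*\notin\mathbb Z$.

\smallskip\noindent\textit{Proof of (iii).} Passing from $f_1$ to $f_\epsilon$ replaces $G_\pm$ by $\epsilon^2G_\pm(r/\epsilon^2,\epsilon^2\rho)$. This multiplies $E_\pm$ and $J$ by $\epsilon^{2-2\nu}$. So it suffices to find $f_1$ with $\ell(f_1)\ne0$. Take $G_-=0$ and $G_+=\phi(r)\psi(\rho)$, with $\psi\in C_c^\infty(0,\infty)$.

If $\nu_*$ is an integer, choose $\int\psi=1$ and $\int\rho^{j-1}\psi=0$ for $2\le j\le l$. Then $E_+(j)=0$ for $0\le j<l-\nu_*$. Hence $\ell(f_1)=J(\nu_*)=-(-\partial_r)^{\nu_*-1}\phi(0)$, which can be made nonzero.

Otherwise choose $\psi\ne0$ with $\int\rho^{j-1}\psi=0$ for $1\le j\le l$, and $0\ne\phi\in C_c^\infty(0,\infty)$ with $\int\phi=0$. Then $J(\nu_*)$ and $E_+(0)$ vanish, and so do the terms that come from moving $l-\nu_*$ into the strip. We are left with
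\[
\ell(f_1)=\frac1{2i}\int_{\re a=a_0}E_+(a)\big[\cot\pi a-\cot\pi(a+\nu_*)\big]\dd a.
\]
The integrand is not identically zero. Replacing $\phi(r)$ by $\phi(\lambda r)$ multiplies it by $\lambda^{-a-1}$. By Fourier uniqueness, the integral is nonzero for some $\lambda>0$.
\end{proof}

\section{A priori estimates and regularity}
In this section $u$ is a weak solution, $g$ is smooth, and we work in $\mathcal O$.

\subsection{T\hspace{0pt}angential regularity.}
\begin{prop}\label{tang}
If $Z^\gamma F\in L^2_{loc}H^0$ for all $\gamma$, then every $Z^\gamma u$ belongs to $L^2_{loc}H^{1/2}$ and satisfies the boundary condition with a smooth datum. In particular, $u\in\cA^{1/2}$.
\end{prop}
\begin{proof}
Let $\chi(z,r)$ denote cutoffs supported in $\mathcal O$. Note that $[P,\chi]$ is multiplication by a smooth function.

\smallskip\noindent\textit{Derivatives in $z$.} Let $w\in L^2_{loc}H^{1/2}$ satisfy the boundary condition with a smooth datum, and let all $z$-derivatives of $Pw$ lie in $L^2_{loc}H^{-1/2}$. We claim that all $z$-derivatives of $w$ lie in $L^2_{loc}H^{1/2}$. Suppose that, for every $\chi$,
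\begin{equation}\label{ind}
\langle D_z\rangle^\lambda\chi w\in L^2H^0,\qquad\langle D_z\rangle^{\lambda-1}\chi w\in L^2H^{1/2}.
\end{equation}
This holds for $\lambda=0$. Let $S_\epsilon=\langle D_z\rangle^\lambda e^{\epsilon\Delta_z}$. Uniformly in $\epsilon$, the commutator $[S_\epsilon,Y]$ has order $\lambda$ in $z$, while $[S_\epsilon,B]$ has order $\lambda-1$ in $z$ and order one in $\theta$. So $PS_\epsilon\chi w$ is bounded in $L^2H^{-1/2}$. By \eqref{en}, $\langle D_z\rangle^\lambda\chi w\in L^2H^{1/2}$, and this function is locally in $\cW$. Proposition \ref{aver} and the pseudolocality of $\langle D_z\rangle^\lambda$ give \eqref{ind} with $\lambda+\delta$. The claim follows by iteration, and it applies to $w=u$.

\smallskip\noindent\textit{The other fields.} Consider now products containing no $\partial_z$. Assume that the assertion holds for $Z^\gamma u$ and all its $z$-derivatives when $|\gamma|\le k$. Let $w=Z^\gamma u$ with $|\gamma|=k$, and let $Z$ be one more field, with flow $\phi_h$. By \eqref{comm}, $Pw$ and $ZPw$ lie in $L^2_{loc}H^{-1/2}$. Conjugation by $\phi_h$ multiplies $\mu\partial_r$ by a smooth factor $1+O(h)$. Hence
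\[
P\big((\chi w)\circ\phi_h\big)=(1+O(h))\,\big(P(\chi w)\big)\circ\phi_h+O(h)\qquad\text{in }L^2H^{-1/2}.
\]
Write $d_hv=v\circ\phi_h-v$. Suppose that $\|d_h(\chi w)\|_0=O(|h|^\lambda)$ for every $\chi$, with $0\le\lambda\le1$. Then $\|Pd_h(\chi w)\|_{-1/2}=O(|h|^\lambda)$, and the boundary datum of $d_h(\chi w)$ is $O(h)$. By \eqref{en}, $\|d_h(\chi w)\|_{\cW}=O(|h|^\lambda)$. Proposition \ref{aver} then gives $\|d_h^2(\chi w)\|_0=O(|h|^{\lambda+\delta})$.

Summing the identity $d_h=\frac12(d_{2h}-d_h^2)$ over dyadic scales, we can replace $\lambda$ by $\min\{\lambda+\delta/2,1\}$. Starting from $\lambda=0$ we reach $\lambda=1$. Thus $Z(\chi w)$ is a weak limit of difference quotients in $\cW$, and it satisfies the boundary condition. By \eqref{comm}, the first step applies to $Zw$, which closes the induction.
\end{proof}

In the interior, the first step applies with $z=(t,x)$. If $F$ is smooth, the ellipticity of $\mathcal I$ then gives smoothness in $\theta$ as well, as in \cite{AS,AC}.

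\subsection{Optimal regularity up to the boundary.}
We first show that angular regularity controls the normal derivatives.

\begin{prop}\label{normal}
If $u\in\cA^m$ and $F\in\cB^q$ with $q\ge\max\{m-1,0\}$, then $u\in\cB^m$.
\end{prop}
\begin{proof}
By \eqref{comm}, $w=Z^\gamma u$ satisfies
\begin{equation}\label{eqw}
\mu\partial_rw+Bw=\sum h\,Z^{\gamma'}F+\sum h\,Z^{\gamma'}u+\sum_{|\gamma'|<|\gamma|}B_{\gamma'}Z^{\gamma'}u,
\end{equation}
with finite sums and smooth coefficients $h$. We use pseudolocality throughout: if $\eta'=1$ near the support of $\eta$, then $\eta\Psi^1(1-\eta')$ is smoothing in $\theta$.

Take $k=0$ first. Suppose that $r^p\eta Z^\gamma u\in L^2_{loc}H^j$ for all $\gamma$ and $\eta$, with $j=m+2p$. This holds for $p=0$. Since $r\partial_r$ and $\eta\mu\nabla_\theta$ are combinations of fields in $\cZ$, we have $r^{p+1}\eta\mu\partial_rw\in L^2_{loc}H^{j+1}$. The same holds for $r^{p+1}\eta Z^{\gamma'}F$. Ellipticity of $B$ in \eqref{eqw} and induction on $|\gamma|$ give $r^{p+1}\eta Z^\gamma u\in L^2_{loc}H^{j+1}$ for all $\gamma$. A second pass gives $H^{j+2}$. This covers integer $p$, and interpolation covers the other values.

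For $k\ge1$ we use Hardy's inequality
\begin{equation}\label{hardy}
\|\psi\|_{H^j(\Sp)}\le C\|\mu\psi\|_{H^{j+1}(\Sp)},\qquad j>-\tfrac12,\quad\psi\in L^2.
\end{equation}
To see it, write $\psi(\mu,\omega)=\int_0^1\big(\partial_\mu(\mu\psi)\big)(\lambda\mu,\omega)\dd\lambda$ in a chart. The dilation by $\lambda$ has norm at most $\lambda^{\min\{j,0\}-1/2}$ on $H^j$.

Assume that the bounds defining $\cB^m$ hold up to order $k$, and let $j+2(k+1)\le m+2p$. Differentiating \eqref{eqw} $k$ times in $r$ gives
\[
r^p\mu\,\partial_r^{k+1}w\in L^2_{loc}H^{-k-1},\qquad r^p\eta\mu\,\partial_r^{k+1}w\in L^2_{loc}H^{j+1}.
\]
We divide by $\mu$, using \eqref{hardy} near the equator. This is allowed because $r^{k+1}\partial_r^{k+1}w\in L^2_{loc}H^0$. The bounds of order $k+1$ follow.
\end{proof}

From now on $\chi(y,r,\mu)$ is a cutoff that is even in $\mu$ and supported in an equatorial chart inside $\mathcal O\times\mathbb S_c$.

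\begin{prop}\label{reduce}
We have $L(\chi u)=\chi Pu+Ku$, where the linear operator $K$ maps $\cB^m$ into $\cK^m$ for every $m\ge0$.
\end{prop}
\begin{proof}
Put $v=\chi u$ and take a cutoff $\chi_1$ equal to one near the support of $\chi$. Then
\[
Ku=\chi_1[P,\chi]u-Yv+(Q-\chi_1B)v,\qquad Q=\sigma|D_\mu|-\kappa\partial_\mu.
\]
The first two terms are in $\cK^m$, since $[P,\chi]\in\Psi^0$.

Let $\xi'$ be dual to $\omega$, and let $Q'$ be $Q$ with $|\xi|$ replaced by $\langle\xi,\xi'\rangle=(1+\xi^2+|\xi'|^2)^{1/2}$. The principal symbols of $B$ and $Q'$ agree on $\{r=\mu=0,\ \xi'=0\}$. By Taylor's formula, $\chi_1(Q'-B)v$ is a sum of operators of order zero applied to
\[
v,\qquad r\partial_\mu v,\qquad\mu\partial_\mu v,\qquad\partial_\omega v.
\]
All of these are in $\cB^m$. The term $(1-\chi_1)Q'v$ is given by a kernel that is smooth and rapidly decreasing in $(\mu,\omega)$. Finally, the multiplier $\langle\xi,\xi'\rangle-|\xi|$ and all its derivatives under $\xi\partial_\xi$ are $O(\langle\xi'\rangle)$. So $Q-Q'$ preserves $\cK^m$.
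\end{proof}

\begin{prop}\label{boot}
If $F\in\cB^q$ with $q\ge0$, then $u\in\cB^m$ for all $0\le m<\min\{q+1,\ \inf_{\mathcal O}\alpha+3/2\}$. The infimum is taken over the boundary points in $\mathcal O$.
\end{prop}
\begin{proof}
By Proposition \ref{tang}, $u\in\cA^{1/2}$. Suppose that $u\in\cA^m$ with $1/2\le m<q+1$. Then $u\in\cB^m$ and $L(\chi u)\in\cK^{\min\{m,q\}}$. By \eqref{tir}, the trace of $\chi u$ is even in $\mu$. Since $\kappa\ge\kappa_1$, we have $2\pi/\varphi+1/2\ge\alpha+3/2$. Theorem \ref{model}(i) gives $\chi u\in\cA^{m'}$ for all
\[
m'<\min\{m+1,\ q+1,\ \inf\nolimits_{\mathcal O}\alpha+3/2\}.
\]
Away from $\mu=0$ the fields in $\cZ$ span all angular derivatives in $\mathbb S_c$, and away from $r=0$ the class $\cB^m$ already controls all of them. Hence $u\in\cA^{m'}$. Finitely many such steps and Proposition \ref{normal} conclude the proof.
\end{proof}

\begin{proof}[Proof of the regularity in Theorem \ref{main}]
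Increasing $\beta$, we may assume that $\beta>1$ is not an integer. Choose $N$ and $m$ with $\beta+3/2<m<\inf_N\alpha+3/2$. Then $u\in\cB^m$.

We have $\eta Z^\gamma u\in L^2_{loc}H^m$ and $\eta\partial_rZ^\gamma u\in L^2_{loc}H^{m-2}$. So $\eta Z^\gamma u$ is locally bounded in $(z,r)$ with values in $H^{m-1}$. All derivatives in $\omega$ are controlled, so the one-dimensional Sobolev embedding in $\mu$ gives the $C^\beta_\theta$ bound.

Next, integrate \eqref{point} against $|\xi|^i$, with $j$ slightly larger than $i+1/2$. This gives
\[
|\partial_r^k\partial_\mu^i\partial_y^\gamma(\chi u)|\le Cr^{-\max\{1/2,\ k+i/2-\beta/2\}}.
\]
The same bound holds in the rest of $\mathbb S_c$, where all angular derivatives are controlled. So for large $k$, all derivatives of order $k$ are $O(r^{\beta/2-k})$. By the Hardy--Littlewood criterion, $u$ is $C^{\beta/2}$ up to $r=0$.

For the averages, repeat the last step of Proposition \ref{normal} with $j$ slightly larger than $-1/2$ in \eqref{hardy}. Then use Sobolev embedding in $(z,\log r)$. For large $k$, the derivatives of order $k$ of $\int u\psi\dd\theta$ are $O(r^{(\beta+1)/2-k})$, and the same criterion applies.
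\end{proof}

\subsection{Mirrors and Fresnel interfaces.}
\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorems \ref{main} and \ref{sharp}, because $\alpha>2k$ exactly when $\kappa_1/\sigma>\cot(2\pi/(2k+1))$.

For (b), Theorem \ref{main} covers $|\mu|<\mu_c$, since $\alpha>1$. Away from $\mu=0$, equation \eqref{eqw} is parabolic of order one in the variable $r$. It is forward where $\mu>0$ and backward where $\mu<0$. Cut off $w$ in $(z,r)$ and in one open hemisphere, and suppose that the right side is in $L^2H^{j-1/2}$. The usual parabolic energy estimate then gives
\begin{equation}\label{para}
w\in L^2H^{j+1/2},\qquad\partial_rw\in L^2H^{j-1/2},
\end{equation}
provided, in the forward case, that the trace is in $L^2_zH^j$. The cutoffs produce only terms of order zero, so we can induct on $|\gamma|$ and then on $j$.

In the backward case no datum is needed. So \eqref{para} holds for every $j$, and the outgoing traces are smooth. By the boundary condition and \eqref{fresnel}, the incoming traces are smooth off $\mu=\mu_c$, and near $\mu=\mu_c$ they are in $H^j$ for all $j<1$. Thus \eqref{para} holds for all $j<1$ near $\mu=\mu_c$, and for all $j$ in the other non-grazing directions. Derivatives in $y$ are controlled. Interpolation and Sobolev embedding in $(r,\mu)$ now give every H\"older exponent below $1/2$.
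\end{proof}

\section{Existence, uniqueness and singular solutions}
\subsection{Well-posedness.}
\begin{prop}\label{wp}
For square integrable $u_0,F,g$, problem \eqref{rte} has a unique weak solution. It satisfies $\|u\|_{1/2}\le C(\|u_0\|_{L^2}+\|F\|_{L^2}+\|g\|_{L^2})$.
\end{prop}
\begin{proof}
Multiplying by $e^{-\lambda t}$, we may replace $P$ by $P+\lambda$ with $\lambda$ large. Let $\cR_\epsilon=(1-\epsilon)\cR(|\mu|)$. We look for $u\in L^2H^{1/2}$ and an outgoing trace $h\in L^2(|\mu|)$ such that
\begin{multline*}
\langle u,(\lambda-\partial_t-\theta\cdot\nabla_x-\mathcal I)\psi\rangle+\int_{\partial\Omega,\,\mu<0}|\mu|\,h\,(\psi-\cR_\epsilon\psi^*)\\
=\langle F,\psi\rangle+\langle u_0,\psi(0)\rangle+\int_{\partial\Omega,\,\mu>0}\mu(1-\cR)g\psi
\end{multline*}
for all smooth $\psi$ that vanish at $t=T$. At $(u,h)=(\psi,\psi)$ the left side is at least
\[
c\|\psi\|_{1/2}^2+\tfrac12\|\psi(0)\|^2_{L^2}+\tfrac12\int_{\partial\Omega}|\mu|(1-\cR_\epsilon)\psi^2.
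\]
The right side is bounded, uniformly in $\epsilon$, by the size of the data times the square root of this quantity. Lions' form of the Lax--Milgram theorem \cite[Chapter III]{Lions}, which requires coercivity only on the test functions, gives a solution $u_\epsilon$ with the stated bound.

The function $u_\epsilon$ satisfies the equation and the initial condition. By Green's formula its incoming trace is $\cR_\epsilon u_\epsilon^*+(1-\cR)g$. The family is bounded in $\cW$ locally in time, so Proposition \ref{aver} allows us to pass to a weak limit.

For uniqueness, a quadratic partition of unity in $x$ and \eqref{en} give $\langle Pw,w\rangle\ge-C\|w\|_0^2$ for every $w\in\cW$ that satisfies the boundary condition with $g=0$. The Jacobians of the charts depend only on $x$ and are absorbed in the cutoffs. Extend a solution with zero data by zero to $t<0$. Apply the inequality to $w=\zeta(t)e^{-\lambda t}u$, where $\zeta\ge0$ is nonincreasing and vanishes near $T$. We get $(\lambda-C)\|w\|_0^2\le0$, so $u=0$.
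\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Optimality of the exponent.}
\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $t_0\in(0,T)$ and let $y_0$ correspond to $(t_0,x_0,\theta_0)$. Write $\alpha_0=\alpha(x_0)$, so that $\nu_*=(\alpha_0+1)/2$. Choose $\mathcal O$ around $(t_0,x_0)$ with $\inf_{\mathcal O}\alpha\ge\alpha_0-1/2$, and choose $\chi=1$ near $(y_0,0,0)$. Set $q=\alpha_0+3/4$, so that $\nu_1=\nu_*+1/8$.

Let $u_F$ be the solution with source $F$ and $u_0=g=0$. Define
\[
\mathcal L(F)=\ell(\chi F+Ku_F).
\]
We use two Fr\'echet spaces of complex sources: the smooth functions, and the elements of $\cK^{\alpha_0}$ supported in $\operatorname{supp}\chi$. For $F$ in either one, Propositions \ref{boot} and \ref{reduce} give $Ku_F\in\cK^q$. By Proposition \ref{wp} and the closed graph theorem, $F\mapsto Ku_F$ is continuous from each of them to $\cK^q$.

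\smallskip\noindent\textit{The functional is not zero.} Let $F_\epsilon=\chi f_\epsilon$, with $f_\epsilon$ from Theorem \ref{model}(iii). This source is smooth. By scaling, each of its seminorms in $\cK^{\alpha_0}$ is $O(\epsilon^{3/2-\alpha_0})$. At $y_0$, the difference $\chi F_\epsilon-f_\epsilon$ is $O(\epsilon^\infty)$ in the Schwartz class. Therefore
\[
\mathcal L(F_\epsilon)=\epsilon^{1-\alpha_0}+O(\epsilon^{3/2-\alpha_0})\ne0
\]
for small $\epsilon$. The real or the imaginary part of $F_\epsilon$ is a real smooth source with $\mathcal L(F)\ne0$.

\smallskip\noindent\textit{If $\mathcal L(F)\ne0$, the solution is singular.} Let $\beta>\alpha_0$ and take an integer $k>\beta$. The function $W$ is not a polynomial in $r$. So there is $h(r,\mu)$, with $\hat h\in C_c^\infty((0,\infty)^2)$, such that $\iint W\,\overline{\partial_r^k\hat h}\ne0$. By Theorem \ref{model}(ii),
\[
\epsilon^{-\alpha_0}\iint(\chi u_F)(y_0,\epsilon^2r,\epsilon\mu)\,\overline{\partial_r^kh}\dd r\dd\mu
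\]
has a nonzero limit. The test function is rapidly decreasing in $\mu$. It annihilates all polynomials in $\mu$, and the polynomials in $r$ of degree less than $k$. If $u_F(t_0)$ were in $L^\infty_xC^\beta_\theta$ or in $L^\infty_\theta C_x^{\beta/2}$ near $(x_0,\theta_0)$, Taylor's formula would make the integral $O(\epsilon^\beta)$. This is a contradiction.

\smallskip\noindent\textit{Removing the source.} Suppose that $\alpha_0$ is not an odd integer. Then $\nu_*$ is not an integer, and the source $F$ above can be taken compactly supported in $(0,T)\times\Omega\times\Sp$.

The operator $P$ is local in $x$, and $\partial_t$ has coefficient one. By Borel's lemma there is $\psi\in C_c^\infty((0,T)\times\Omega\times\Sp)$ such that $F-P\psi$ vanishes to infinite order at $t=t_0$. Since $u_{P\psi}=\psi$ is smooth, the previous step gives $\mathcal L(P\psi)=0$. Now $F-P\psi$ is a limit in $C^\infty$ of sources that vanish near $t_0$, so one of these has $\mathcal L\ne0$. By uniqueness, its part supported in $\{t>t_0\}$ does not contribute.

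Thus $\mathcal L(F')\ne0$ for some $F'$ that vanishes for $t\ge t_1$, where $t_1<t_0$. We may choose $t_1$ with $u_{F'}(t_1)\in L^2$. The solution with this initial datum and no source is singular at time $t_0-t_1$.
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{aver}]
Write $\mathcal T=\partial_t+\theta\cdot\nabla_x$ and normalize $\|w\|_{\cW}=1$. By Sobolev embedding there is $c\in(0,1)$ with
\begin{equation}\label{small}
\int_S|\psi|^2\dd\theta\le C|S|^c\|\psi\|^2_{H^{1/2}}\qquad\text{for }S\subset\Sp.
\end{equation}

Consider first the whole space. Let $\psi(\theta)$ be the Fourier transform of $w$ in $(t,x)$ at the frequency $(\tau,k)$, with $R=|\tau|+|k|\ge1$. Put $p=(\tau+k\cdot\theta)/R$. This function is bounded in $C^1(\Sp)$, and $|\{|p|<\epsilon\}|\le C\epsilon^{1/2}$. Moreover,
\[
\|p\psi\|_{L^2}^2\le CR^{-1}\|Rp\psi\|_{H^{-1/2}}\|\psi\|_{H^{1/2}}.
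\]
Splitting the sphere at $|p|=R^{-1/4}$ and using \eqref{small}, we get
\[
\|\psi\|_{L^2}^2\le CR^{-c/8}\big(\|\psi\|_{H^{1/2}}^2+\|Rp\psi\|^2_{H^{-1/2}}\big).
\]
So $\cW\subset H^{c/16}$ in the whole space.

In $\Omega$, functions that are smooth in $(t,x)$ are dense in $\cW$, by localization, inward translation and mollification. For these functions and Lipschitz $h(r)$,
\[
\int_{\partial\Omega}h(0)\mu^2w^2+\int\big(h'\mu^2+h\,\mathcal T\mu\big)w^2=-2\langle\mathcal Tw,h\mu w\rangle.
\]
The choice $h=1$ gives the trace estimate. The choice $h=\min\{r/\epsilon,1\}$ gives $\int_{r<\epsilon}\mu^2w^2\le C\epsilon$. Splitting at $|\mu|=\epsilon^{1/4}$ and using \eqref{small}, we obtain $\|(1-h)w\|_{L^2}\le C\epsilon^{c/8}$. The whole-space estimate gives $\|hw\mathbf 1_\Omega\|_{H^{c/16}}\le C/\epsilon$. These two bounds hold for all small $\epsilon$, and real interpolation yields $\|w\mathbf 1_\Omega\|_{H^\delta}\le C$ for some $\delta>0$.
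\end{proof}

\end{document}
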